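\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\names}{\mathcal{N}}
\newcommand{\dlstar}{\partial L^\star}

\begin{document}

\title{A Short Proof of Soundness for the Geometry of Interaction of
Differential Interaction Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Geometry of Interaction recognizes the paths of a net that survive
reduction by weighting them in an algebra. De Falco extended it to
differential interaction nets, whose reduction produces sums. His soundness
theorem says that a path is weakly-persistent exactly when its weight is
not zero. This paper gives a short, self-contained proof of that theorem.
Each summand of a reduction step comes with one element of the algebra that
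intertwines the weight of a path with the weight of its residual. This
relation is stable under concatenation, so it can be read off the axioms.
As a by-product we remove the normalization hypothesis. We also show that
the implicit exclusion of ill-typed cuts is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a simpler proof that the \emph{Geometry of Interaction} (GoI) of
\emph{differential interaction nets} is sound. This is the main result of
de Falco \cite[Theorem~1]{deFalco08}.

The GoI goes back to Girard \cite{Girard89}. In the form given to it by
Danos and Regnier \cite{Regnier92,DanosRegnier95}, it assigns to each path
of a net a weight in a monoid with zero. The paths of non-zero weight,
called \emph{regular}, are those that survive reduction, called
\emph{persistent}; see also \cite{ADLR94}. The classical argument shows
that reduction preserves weights, and that a path crossing no cut has a
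weight $ab^\star$, which is non-zero in a model.

In the differential interaction nets of Ehrhard and Regnier
\cite{EhrhardRegnier06}, a step may produce a sum of two nets. Survival is
then no longer a local matter: a path crossing the same cut several times
must choose the same summand each time. De Falco captured this with an
inverse monoid $\dlstar$ whose generators record the choices. Solieri
\cite{Solieri15} later found a simpler GoI, but with another algebra and
only for closed resource nets of ground type. We know of no simpler
treatment of de Falco's theorem itself.

The proof in \cite{deFalco08} splits a path at all its crossings of a cut,
rewrites every segment, and compares successive crossings. Weights are
found to be preserved up to a \emph{normalizing factor}, which depends on
the path. The theorem is then referred to an induction. To complete that
induction one must still show that paths of a normal form are regular, and
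that the factors, which are not invertible, never annihilate a weight.

We use instead a single relation,
\[
  w(\varphi)\,k \;=\; k\,w(\varphi').
\]
Here $\varphi'$ is the residual of $\varphi$ in a given summand, with
$w(\varphi')=0$ if there is none, and $k$ \emph{does not depend on the
path}. The relation is stable under concatenation of paths, so we check it
on one edge or one crossing, and never compare two crossings. It is also
stable under composition of steps, so evaluating it at one token settles
both remaining points at once. Normalizing factors, confluence and the
equational theory of sum-trees are not needed.

The algebra and the weights are de Falco's, and our realization is a
trimmed version of his token model. The $ab^\star$ shape, and the idea of
reducing only the cuts that a path crosses, come from the classical theory.
Our contribution is the intertwining argument. No result of these papers is
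used in the proof.

The statement needs one proviso. Read for arbitrary untyped nets it is
false, because of \emph{clashes}, such as a cut between two tensors
(Section~\ref{sec:clash}). Clashes never arise in typed nets. We exclude
them only for one implication, and only along the path considered.

Section~2 recalls nets and paths, and Section~3 the algebra and its
realization. Section~4 proves soundness and then frees it from
normalization. An example is worked out in the appendix.

\section{Paths in differential interaction nets}

The definitions of this section are those of \cite{deFalco08}.

\subsection{Differential interaction nets}

A \emph{simple net} is an interaction net \cite{Lafont90}. It has finitely
many \emph{cells}, each with a \emph{principal} port and numbered
\emph{auxiliary} ports, some \emph{free} ports, and \emph{wires} pairing
off all the ports. Closed loops are allowed and play no role. The cells
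are:
\begin{itemize}
\item tensor and par, of arity $2$;
\item contraction, dereliction and weakening, of arities $2,1,0$ and of
  \emph{colour} $\wn$;
\item co-contraction, co-dereliction and co-weakening, of arities $2,1,0$
  and of colour $\oc$.
\end{itemize}
Derelictions and co-derelictions carry \emph{names} from a countable set
$\names$, pairwise distinct within a simple net. A \emph{din} is a finite
binary tree with simple nets at its leaves and names at its nodes. We write
$R_1+_\alpha R_2$ for a node.

\subsection{Weak-reduction}

A \emph{cut} is a wire between two principal ports. It is a \emph{clash}
unless it joins a tensor to a par, or two cells of opposite colours. A step
of \emph{weak-reduction} rewrites the cells $c,c'$ of a cut, in one leaf,
by one of the following rules.
\begin{description}
\item[(M)] Tensor against par. The cells disappear, and their $i$th
  auxiliary wires are joined for $i=1,2$.
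\item[(B)] Contraction $c$ against co-contraction $c'$. Each auxiliary port
  of $c$ is replaced by the principal port of a new co-contraction, and
  each auxiliary port of $c'$ by that of a new contraction. Auxiliary port
  $j$ of the $i$th co-contraction is wired to auxiliary port $i$ of the
  $j$th contraction.
\item[(D)] Dereliction against co-dereliction. The cells disappear, and
  their auxiliary wires are joined.
\item[(S)] A (co-)dereliction $c$ named $\alpha$ against the binary cell
  $c'$ of the other colour. The result is $R_1+_\alpha R_2$. In $R_j$ the
  cell $c'$ disappears, its $j$th auxiliary wire goes to the principal port
  of $c$, and the other one goes to a new (co-)weakening of the colour
  of~$c$.
\item[(W)] A (co-)weakening $c$ against a cell $c'$ of the other colour and
  of arity $0$ or $2$. The cells disappear, and a copy of $c$ is put on
  each auxiliary wire of $c'$.
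\end{description}
A cut to which a rule applies is a \emph{redex}. The one or two simple nets
$R_\ell$ that it produces are the \emph{summands} of the step. No rule
creates a name. A din without redex is \emph{weakly-normal}; each of its
cuts is a clash or involves a cell of arity $0$.

\subsection{Paths}

A cell $c$ has a \emph{downward} edge $c_i$ from its $i$th auxiliary port
to its principal port, and a reverse \emph{upward} edge $c_i^r$. A
\emph{path} of a simple net is a walk that alternates wires and cell edges.
\emph{All our paths link two free ports.} A path of a din is a path of one
of its leaves, preceded by the branch from the root to that leaf and
followed by the same branch backwards.

Let $\kappa$ be a cut between $c$ and $c'$. A \emph{crossing} of $\kappa$
is a sub-walk $c_i\,\kappa\,{c'_j}^r$ or the reverse of one. Since a path
cannot start or stop at a principal port, it uses $\kappa$ and the edges of
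$c,c'$ only within crossings. It therefore splits uniquely into
\emph{pieces}: crossings of $\kappa$, and single \emph{outer} edges. A cut
involving a cell of arity $0$ has no crossing.

\subsection{Path reduction}

Let $\kappa$ be a redex and $R_\ell$ one of its summands. An outer edge is
its own \emph{residual} in $R_\ell$. The residual of a crossing is the walk
with the same ends through the right-hand side of the rule, if there is
one. For $c_i\,\kappa\,{c'_j}^r$ it is:
\begin{description}
\item[(M)] a wire if $i=j$, and there is none otherwise;
\item[(B)] the walk up edge $j$ of a co-contraction, then down edge $i$ of
  a contraction;
\item[(D)] a wire;
\item[(S)] the edge $c_1$ if $\ell=j$, and there is none otherwise.
\end{description}
A concatenation of pieces has a residual in $R_\ell$ when all its pieces
do. This residual is the concatenation of theirs, with consecutive wires
fused. A step in another leaf leaves a path unchanged, and residuals along
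a sequence of steps are defined by iteration.

\begin{definition}
Given a weak-reduction from $R$ to a weakly-normal din $R'$, a path of $R$
is \emph{weakly-persistent} if it has a residual in $R'$.
\end{definition}

We treat each reduction separately, so we need not know beforehand that
this notion is independent of the reduction chosen.

\section{Definition of the GoI}

\subsection{The $\dlstar$ algebra}

An \emph{inverse monoid with zero} is a monoid with an absorbing element
$0$ and an involution $x\mapsto x^\star$ such that
$(xy)^\star=y^\star x^\star$, $xx^\star x=x$, and the elements $xx^\star$
commute with each other. Its idempotents satisfy $e^\star=e$. The partial
injections of a set form such a monoid, with the empty map as $0$.

\begin{definition}[\cite{deFalco08}]
$\dlstar$ is the inverse monoid with zero generated by
$p,q,r_t,s_t,d_{\alpha,t},u_\alpha,v_\alpha,e_\alpha$, for
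$t\in\{\wn,\oc\}$ and $\alpha\in\names$, subject to the following
relations, where $t\neq t'$ and $\alpha\neq\beta$:
\begin{gather}
p^\star p=q^\star q=u_\alpha^\star u_\alpha=v_\alpha^\star v_\alpha=1,
\qquad p^\star q=u_\alpha^\star v_\alpha=0,
\qquad e_\alpha e_\alpha=e_\alpha, \label{eq:orth}\\
r_{\oc},\,s_{\oc}\ \text{commute with}\
r_{\wn}^\star,\,s_{\wn}^\star, \label{eq:rs}\\
u_\alpha,v_\alpha,e_\alpha\ \text{commute with $g$ and $g^\star$, for each
generator $g$ not indexed by $\alpha$}, \label{eq:comm}\\
d_{\alpha,t}^\star\,r_{t'}=u_\alpha\,d_{\alpha,t}^\star\,u_\alpha^\star,
\qquad
d_{\alpha,t}^\star\,s_{t'}=v_\alpha\,d_{\alpha,t}^\star\,v_\alpha^\star,
\label{eq:split}\\
d_{\alpha,\oc}^\star\,d_{\beta,\wn}=e_\alpha e_\beta. \label{eq:dd}
\end{gather}
\end{definition}

In \cite{deFalco08}, $p^\star q=0$ appears in the equivalent form
$pp^\star qq^\star=0$, and likewise for $u_\alpha,v_\alpha$.

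\subsection{Weighting paths}

Wires have weight $1$. The downward edges have weights
\begin{itemize}
\item $m_1=p$ and $m_2=q$ for a tensor or a par;
\item $x_1=r_{\wn}$ and $x_2=s_{\wn}$ for a contraction;
\item $y_1=r_{\oc}$ and $y_2=s_{\oc}$ for a co-contraction;
\item $d_{\alpha,t}$ for the (co-)dereliction of name $\alpha$ and
  colour $t$.
\end{itemize}
The two edges of a node $+_\alpha$, directed towards the root, have weights
$u_\alpha$ and $v_\alpha$. Reversing an edge applies $\star$, and
$w(\varphi_1\varphi_2)=w(\varphi_2)\,w(\varphi_1)$. A path $\varphi$ is
\emph{regular} if $w(\varphi)\neq0$.

A path of a din has weight $h\,w(\varphi)\,h^\star$, where $\varphi$ is its
part in the leaf and $h$ is the weight of the branch. As $h^\star h=1$, it
is regular if and only if $\varphi$ is. So we may forget branches and
follow paths from leaf to leaf. In particular it is immaterial whether
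sum-trees are taken up to the interchange law of \cite{deFalco08}, which
only rearranges leaves.

\subsection{A realization of $\dlstar$}

Let $W$ be the set of finite binary words, and $\epsilon$ the empty word. A
\emph{token} consists of a function $f:\names\to W$ and a non-empty stack
of pairs $(\sigma_{\wn},\sigma_{\oc})\in W^2$. The generators act on tokens
by partial injections:
\begin{itemize}
\item $u_\alpha$ and $v_\alpha$ prefix $0$ and $1$, respectively, to
  $f(\alpha)$;
\item $r_t$ and $s_t$ prefix $0$ and $1$, respectively, to $\sigma_t$ in
  the top pair, and $p,q$ act as $r_{\wn},s_{\wn}$;
\item $d_{\alpha,t}$ pushes the pair with $\sigma_t=\epsilon$ and
  $\sigma_{t'}=f(\alpha)$, where $t'\neq t$;
\item $e_\alpha$ is the identity restricted to the tokens with
  $f(\alpha)=\epsilon$.
\end{itemize}
Note that the weights of downward edges act by \emph{total} maps and do not
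change~$f$.

\begin{fact}\label{fact:model}
This defines an action of $\dlstar$. Hence an element that is defined on
some token is not $0$.
\end{fact}

\begin{proof}
Prefixing $0$ and prefixing $1$ are total injections with disjoint ranges,
and $e_\alpha$ is a partial identity, whence \eqref{eq:orth}. In
\eqref{eq:rs} and \eqref{eq:comm}, the two maps read and modify disjoint
parts of the token. For \eqref{eq:split}, take inverses. Both
$r_{t'}^\star d_{\alpha,t}$ and $u_\alpha d_{\alpha,t}u_\alpha^\star$ are
defined exactly when $f(\alpha)$ has the form $0\tau$; both then keep $f$
and push the pair with $\sigma_t=\epsilon$, $\sigma_{t'}=\tau$. The same
holds for $s_{t'}$, $v_\alpha$ and $1\tau$. Finally,
$d_{\alpha,\oc}^\star d_{\beta,\wn}$ pushes $(\epsilon,f(\beta))$ and pops
it provided it equals $(f(\alpha),\epsilon)$, which gives \eqref{eq:dd}.
\end{proof}

\section{Results}

\subsection{Soundness}

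Fix a redex of a simple net. We give each summand $R_\ell$ a \emph{key}
$k_\ell\in\dlstar$:
\begin{itemize}
\item $k_1=u_\alpha$ and $k_2=v_\alpha$ for (S), where $\alpha$ is the name
  in the redex;
\item $k_1=e_\alpha e_\beta$ for (D), where $\alpha,\beta$ are the names in
  the redex;
\item $k_1=1$ for the other rules.
\end{itemize}
For a concatenation of pieces $\varphi$, let $w_\ell(\varphi)$ be the
weight of its residual in $R_\ell$, or $0$ if it has none. By the
definition of residuals,
$w_\ell(\varphi_1\varphi_2)=w_\ell(\varphi_2)\,w_\ell(\varphi_1)$.

\begin{lemma}[Intertwining]\label{lem:key}
Let $\varphi$ be a concatenation of pieces.
\begin{enumerate}
\item[(a)] For every $\ell$, we have
  $w(\varphi)\,k_\ell=k_\ell\,w_\ell(\varphi)$.
\item[(b)] If $w(\varphi)\neq0$, then $w_\ell(\varphi)\neq0$ for some
  $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Names are distinct, so by \eqref{eq:comm} the weight of an outer edge
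commutes with every $k_\ell$ and $k_\ell^\star$. For a crossing
$\pi=c_i\,\kappa\,{c'_j}^r$, the axioms give the value of $w(\pi)$:
\[
\begin{array}{lll}
\text{(M)} & m_j^\star m_i=1\ \text{if $i=j$, and $0$ otherwise}
  & \text{by \eqref{eq:orth}},\\[2pt]
\text{(B)} & y_j^\star x_i=x_i\,y_j^\star
  & \text{by \eqref{eq:rs}},\\[2pt]
\text{(D)} & d_{\beta,\oc}^\star d_{\alpha,\wn}=k_1=k_1k_1^\star
  & \text{by \eqref{eq:dd}, as $k_1$ is idempotent},\\[2pt]
\text{(S)} & y_j^\star d_{\alpha,\wn}=k_j\,d_{\alpha,\wn}\,k_j^\star,\quad
  x_j^\star d_{\alpha,\oc}=k_j\,d_{\alpha,\oc}\,k_j^\star
  & \text{by \eqref{eq:split}}.
\end{array}
\]
Each line says that
\begin{equation}\label{eq:cross}
  w(\pi)=k_\ell\,w_\ell(\pi)\,k_\ell^\star,
\end{equation}
with $\ell=j$ for (S) and $\ell=1$ otherwise. Applying $\star$ gives the
same equation for the reverse crossing.

(a) The identity is stable under concatenation, so it suffices to check it
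on a piece. For an outer edge it is the commutation above. For a crossing,
multiply \eqref{eq:cross} on the right by the key in question. There is
nothing to do for (M) and (B). For (D), $k_1k_1^\star k_1=k_1$. For (S),
$k_j^\star k_j=1$, while for $\ell\neq j$ both $k_j^\star k_\ell$ and
$w_\ell(\pi)$ are $0$.

(b) If $\varphi$ has no crossing, then $w_1(\varphi)=w(\varphi)$. Otherwise
write $\varphi=\varphi_1\pi\varphi_2$ with $\pi$ its first crossing, and
take $\ell$ as in \eqref{eq:cross}. Move $k_\ell$ to the left by (a), and
$k_\ell^\star$ to the right through the outer edges of $\varphi_1$:
\[
  w(\varphi)=w(\varphi_2)\,k_\ell\,w_\ell(\pi)\,k_\ell^\star\,w(\varphi_1)
  =k_\ell\,w_\ell(\varphi)\,k_\ell^\star .
\]
Hence $w_\ell(\varphi)\neq0$.
\end{proof}

\begin{theorem}[Soundness of the GoI]\label{thm:sound}
Let a din $R$ weakly reduce to $R'$, and let $\varphi$ be a path linking
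two free ports of $R$.
\begin{enumerate}
\item[(a)] If $\varphi$ is regular, it has a residual in $R'$.
\item[(b)] If $\varphi$ has a residual in $R'$ that crosses no cut, it is
  regular.
\end{enumerate}
In particular, if $R'$ is weakly-normal and no residual of $\varphi$ in
$R'$ crosses a clash, then
\[
  \varphi\ \text{is weakly-persistent}\iff\varphi\ \text{is regular}.
\]
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:key}(b), a regular path has a regular residual after
each step.

(b) Let $\psi$ be such a residual. Let $k^{(1)},\dots,k^{(n)}$ be the keys
of the successive summands leading to its leaf, and
$K=k^{(1)}\cdots k^{(n)}$. Lemma~\ref{lem:key}(a) gives
$w(\varphi)K=Kw(\psi)$. As $\psi$ crosses no cut, its upward edges all come
before its downward edges. Thus
\[
  w(\varphi)\,K=K\,a\,b^\star,
\]
where $a$ and $b$ are products of weights of downward edges.

Take a token $o$ whose function $f$ is constantly $\epsilon$. The maps $a$
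and $b$ are total injections that preserve $f$. So $ab^\star$ sends $b(o)$
to $a(o)$, whose function is still constantly $\epsilon$. Moreover $K$ is
defined at $a(o)$. Indeed, the only keys that are not total are those of
the form $k^{(i)}=e_\alpha e_\beta$. The keys acting before this one belong
to later steps, and so do not involve the names $\alpha,\beta$, which step
$i$ has erased. Therefore $w(\varphi)K$ is defined at $b(o)$, and
$w(\varphi)\neq0$ by Fact~\ref{fact:model}.

The last assertion follows, since the only cuts that a path can cross in a
weakly-normal din are clashes.
\end{proof}

\subsection{Soundness without normalization}

The theorem does not require $R'$ to be normal. This lets us treat dins
that have no normal form.

\begin{corollary}
Let $\varphi$ be a path of a din $R$, none of whose residuals crosses a
clash. Then $\varphi$ is regular if and only if it has a residual after
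every finite weak-reduction of $R$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:sound}(a). For the other, suppose that
$\varphi$ survives every reduction, and count the pairs formed by a
downward edge of $\varphi$ and a later upward edge. If $\varphi$ crosses a
cut, that cut is a redex, and we reduce it. Then $\varphi$ has exactly one
residual, which again survives every reduction. In each crossing, the
pattern \emph{down, up} has been erased, replaced by one of its two
letters, or replaced by \emph{up, down}. So the count has strictly
decreased. After finitely many steps we reach a residual that crosses no
cut, and Theorem~\ref{thm:sound}(b) applies.
\end{proof}

\subsection{Clashes}\label{sec:clash}

In a typed din the two ends of a cut have dual types, so the cut is not a
clash. Since typing is preserved by reduction \cite{EhrhardRegnier06}, the
proviso on clashes always holds for typed dins. It is not written in
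\cite[Theorem~1]{deFalco08}, but it cannot be dropped.

\begin{fact}
Some untyped normal net has a weakly-persistent path that is not regular.
\end{fact}

\begin{proof}
Join two tensors $c,c'$ by a cut $\kappa$, and wire their auxiliary ports
to four free ports. No rule applies, so every path is weakly-persistent.
The path through $c_1\,\kappa\,{c'_2}^r$ has weight $q^\star p=0$.
\end{proof}

\section{Future works}

Lemma~\ref{lem:key} depends on a name occurring only once in a simple net,
since this is what makes keys commute with outer edges. With promotion, a
box containing a named cell can be duplicated inside one summand. It would
be interesting to find a naming discipline for such copies under which
every step still has a key.

\appendix
\section{Example: a path crossing a redex twice}

Cut a dereliction named $\alpha$ against a co-contraction whose auxiliary
ports are wired to free ports. Wire the auxiliary port of the dereliction
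to the principal port of a par, and join the two auxiliary ports of the par
to each other. Let $\varphi_{ij}$ be the path that enters the
co-contraction by port $i$, turns around in the par from port $1$ to port
$2$, and leaves the co-contraction by port $j$. Put $d=d_{\alpha,\wn}$. The
first crossing produces $k_i$, which then moves to the left:
\[
  w(\varphi_{ij})=y_j^\star d\;q\,p^\star\;d^\star y_i
  =(y_j^\star d\,k_i)\,q\,p^\star d^\star k_i^\star
  =\begin{cases}
     k_i\,(dq)(dp)^\star\,k_i^\star & \text{if } i=j,\\
     0 & \text{otherwise.}
   \end{cases}
\]
Accordingly, $\varphi_{11}$ and $\varphi_{22}$ survive, one in each
summand, and the two other paths die. For $\varphi_{11}$, start from the
token $o$ with stack $(\epsilon,\epsilon)$. The proof of
Theorem~\ref{thm:sound} yields the token $u_\alpha dp(o)$, which has
$f(\alpha)=0$ and stack $(\epsilon,\epsilon)(0,\epsilon)$, top first. It
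runs through the whole path and comes out with stack
$(\epsilon,\epsilon)(1,\epsilon)$.

\end{document}
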